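\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\F}{F_{\mathrm{GUE}}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\ff}[2]{\langle #1\rangle_{#2}}

\begin{document}

\title[Tracy--Widom fluctuations in the MADM exclusion process]{A short proof of Tracy--Widom fluctuations in the MADM exclusion process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
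We give a short proof of the theorem of Barraquand and Corwin that particles in the rarefaction fan of the MADM exclusion process have GUE Tracy--Widom fluctuations. It uses no nested contours, Mellin--Barnes integrals or computer algebra. We also repair a gap: when left jumps are allowed, the known exact formulas describe a process on the whole line rather than the exclusion process. A monotone coupling shows that the two have the same limit inside the fan. At the first particle they do not. There the GUE limit holds for the whole-line process, and we prove that it fails for the exclusion process.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper gives a short proof of the main limit theorem of Barraquand and Corwin \cite{BC16}. The theorem concerns the MADM exclusion process, the case $\nu=q$ of their $q$-Hahn asymmetric exclusion process, and confirms for it the predictions of KPZ universality. The original argument goes from a Markov duality to nested contour integrals, then to a Mellin--Barnes Fredholm determinant, and ends with a steepest descent analysis assisted by computer algebra. We replace these steps by elementary ones.

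There is also something to correct. When left jumps are allowed, the moment formula of \cite{BC16} does not hold for the exclusion process (Remark~\ref{rem:gap}). It holds for a related process on the whole line. We close this gap inside the rarefaction fan, so the main theorem of \cite{BC16} is true. Its companion statement about the first particle turns out to be true only for the whole-line process.

\subsection{The model and its fluctuations}

Fix $q\in(0,1)$ and $R>L\geq0$ with $R+L=1$. Write $[j]_q=1+q+\dots+q^{j-1}$ and
\[
r_j=\frac{R}{[j]_{q^{-1}}}=\frac{R(1-q)q^{j-1}}{1-q^j},\qquad \ell_j=\frac{L}{[j]_q}=\frac{L(1-q)}{1-q^j}\qquad(j\geq1).
\]
Particles occupy integer sites $x_1(t)>x_2(t)>\cdots$, starting from $x_n(0)=-n$. Each one jumps $j$ steps to the right at rate $r_j$ and $j$ steps to the left at rate $\ell_j$, provided that it neither reaches nor passes another particle.

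Let $\varphi(z)=z/(1-z)$ and $V(z)=\sum_{j\geq1}j(r_j-\ell_j)z^j$. For $\alpha\in(0,1)$ define
\begin{equation}\label{eq:constants}
\begin{aligned}
\kappa(\alpha)&=(1-\alpha)^2V'(\alpha), &\qquad \mu(\alpha)&=V(\alpha)-\kappa(\alpha)\varphi(\alpha),\\
\pi(\alpha)&=\mu(\alpha)-\kappa(\alpha), & \sigma(\alpha)^3&=-\frac{\alpha^2\kappa'(\alpha)}{2(1-\alpha)^2}.
\end{aligned}
\end{equation}
Lemma~\ref{lem:constants} shows that $\sigma(\alpha)>0$. In terms of the $q$-digamma function,
\[
V(q^\theta)=\frac{1-q}{(\log q)^2}\Big(\frac Rq\Psi_q'(\theta+1)-L\Psi_q'(\theta)\Big),
\]
so $\kappa,\pi,\sigma$ are the constants of \cite{BC16} with $\alpha=q^\theta$.\footnote{Our $\sigma^3$ is the quantity $-f_0'''(\theta)/(2(\log q)^3)$ used in the proofs of \cite{BC16}. The closed formula in Section 4.2 there has a $4$ in place of this $2$. We use the numbering of the arXiv version of \cite{BC16}.}

\begin{theorem}\label{thm:main}
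Let $\alpha\in(2q/(1+q),1)$ satisfy $\kappa(\alpha)>0$, and let $n=\lfloor\kappa(\alpha)t\rfloor$. For every $x\in\R$,
\[
\lim_{t\to\infty}\PP\Big(\frac{x_n(t)-\pi(\alpha)t}{\sigma(\alpha)t^{1/3}}\geq x\Big)=\F(-x).
\]
\end{theorem}

This is \cite[Theorem 1.1]{BC16} in its full range. The condition $\kappa(\alpha)>0$ only ensures that the $n$th particle exists.

The gaps between particles form a zero-range process on the positive integers with a reservoir at $0$. Its bulk dynamics is the multi-particle asymmetric diffusion model (MADM) of Sasamoto and Wadati \cite{SW98}. Consider instead the MADM on all of $\Z$, started from an infinite pile at $0$, and let $G_t(n)$ be the mass at sites $\geq n$. Section~\ref{sec:prelim} gives the precise definition. This is the analogue of $x_n(t)+n$ that is exactly solvable.

\begin{theorem}\label{thm:free}
Let $\mathcal I\subset(2q/(1+q),1)$ be compact. There is a constant $C$ such that for all $\alpha\in\mathcal I$, $t\geq2$, $x\in\R$ and $n\geq1$ with $|n-\kappa(\alpha)t|\leq2$,
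\[
\Big|\PP\Big(\frac{G_t(n)-\mu(\alpha)t}{\sigma(\alpha)t^{1/3}}\geq x\Big)-\F(-x)\Big|\leq\frac{C}{(\log t)^2}.
\]
\end{theorem}

We turn to the first particle. In \cite[Theorems 1.3 and 5.4]{BC16} it is asserted that $x_1(t)$ has a GUE limit when $R_{min}(q)<R<1$, which is the range where $\kappa$ has a zero in $(2q/(1+q),1)$. Theorem~\ref{thm:free} with $n=1$ proves this assertion for $G_t(1)$. For $x_1(t)$ it is false, because $\sqrt{\F}>\F$.

\begin{theorem}\label{thm:first}
Let $\alpha\in(2q/(1+q),1)$ satisfy $\kappa(\alpha)=0$. For every $x\in\R$,
\[
\liminf_{t\to\infty}\PP\Big(\frac{x_1(t)-\pi(\alpha)t}{\sigma(\alpha)t^{1/3}}\geq x\Big)\geq\sqrt{\F(-x)}.
\]
\end{theorem}

Taking $x=0$ shows that no other choice of $\sigma$ restores the GUE limit. We expect a GSE limit, as for the facilitated exclusion process \cite{BBCS18}, but we do not prove this.

\subsection{Duality, Bethe ansatz and coupling}

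The proof of Theorem~\ref{thm:main} has four steps.
\begin{enumerate}
\item A duality and the Bethe ansatz express the $q$-factorial moments of $G_t(n)$ as integrals over a single circle. At $\nu=q$ the Bethe ansatz reduces to the gambler's ruin recursion.
\item Two residues turn the generating function of these moments into a Fredholm determinant whose kernel is a product of two Hankel matrices.
\item The entries of both matrices converge to the Airy function. The inequalities needed on the contours follow from convexity, for all $R>L$ at once.
\item A monotone coupling transfers the limit from $G_t(n)$ to $x_n(t)+n$.
\end{enumerate}
Steps (1)--(3) replace the whole argument of \cite{BC16}. Step (4) supplies what is missing there, and is unnecessary when $L=0$. Several of the ideas come from earlier work.
\begin{itemize}
\item The route from duality to determinants is that of \cite{BCS14,BC16}, and the two-body boundary condition is from \cite{SW98}. Our duality function appears as an observable in \cite{BP18}, and related $q$-Hahn dualities are proved in \cite{FKZ22}.
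\item Determinants on one large circle go back to Tracy and Widom (see \cite{TW09,BCS14}). Lee \cite{Lee14} found one for the MADM on $\Z$ started from an infinite pile. Kernels with a Fermi factor were obtained for related models, by other methods, in \cite{IS19,IMS22}, and \cite{IMS22} stresses that they simplify asymptotics.
\item Our two contours are those of \cite{BC16}, shifted by order $t^{-1/3}$.
\item Monotone couplings with multiple jumps are studied in \cite{GS10}, and control of sign changes between coupled systems is classical \cite{Lig76}. Restarting on a characteristic is the slow decorrelation idea of \cite{CFP12}.
\end{itemize}

\subsection*{Outline of the paper}
Section~\ref{sec:prelim} builds all the processes on one probability space. Section~\ref{sec:exact} derives the Fredholm determinant. Section~\ref{sec:asymptotics} proves Theorems~\ref{thm:free}, \ref{thm:main} and \ref{thm:first}, in this order.

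\section{Preliminaries on height functions}\label{sec:prelim}

We write $(a;q)_k=\prod_{i=0}^{k-1}(1-aq^i)$ and $y_-=\max(-y,0)$. Recall from \cite{TW94} that $\F(s)$ is the determinant $\det(I-K_s)$ on $L^2(0,\infty)$, where $K_s(y,y')=\int_0^\infty\Ai(s+y+u)\Ai(s+y'+u)\,du$. We use the standard facts that $\F$ is Lipschitz, that $0<\F<1$, and that both tails decay faster than any exponential.

A \emph{height function} is a nonincreasing map $h:\Z\to\Z_{\geq0}$ which is bounded and eventually $0$. We picture $h(n)-h(n+1)$ \emph{balls} at site $n$. The \emph{free process} has two kinds of moves at each site $n$:
\begin{itemize}
\item an \emph{up move} adds $j$ to $h(n)$ at rate $r_j$, for $1\leq j\leq h(n-1)-h(n)$;
\item a \emph{down move} subtracts $j$ from $h(n)$ at rate $\ell_j$, for $1\leq j\leq h(n)-h(n+1)$.
\end{itemize}
Thus $j$ balls jump one site to the right at rate $r_j$, and one site to the left at rate $\ell_j$. There are finitely many balls, so the total rate is bounded.

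The function $W_t(n)=x_n(t)+n$ follows the same rules at the sites $n\geq1$, with $W_t(0)=+\infty$ for all $t$. It does not explode, since the number of balls $W_t(1)$ is at most the sum of the up moves at site $1$. In particular,
\begin{equation}\label{eq:crude}
\EE\,W_t(1)\leq t\sum_{j\geq1} jr_j<\infty.
\end{equation}

To couple these processes, attach to each site two independent unit-rate Poisson processes of points $(t,\omega)\in(0,\infty)^2$, called up marks and down marks. For $0\leq m\leq\infty$, let $J^r(m,\omega)$ be the largest $j\in[1,m]$ with $r_j+\dots+r_m\geq\omega$, or $0$ if there is none. Define $J^\ell$ in the same way from the $\ell_j$. An up mark or a down mark at $n$ replaces $h(n)$ by
\begin{equation}\label{eq:update}
h(n)+J^r\big(h(n-1)-h(n),\omega\big)\qquad\text{or}\qquad h(n)-J^\ell\big(h(n)-h(n+1),\omega\big),
\end{equation}
respectively. This gives the correct rates. Up marks with $\omega>\Lambda:=\sum_jr_j$ have no effect.

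\begin{lemma}\label{lem:monotone}
Each expression in \eqref{eq:update} is nondecreasing in the two heights it involves. It increases by $1$ if both heights increase by $1$.
\end{lemma}

\begin{proof}
It is enough to show that $J(m,\omega)\leq J(m+1,\omega)\leq J(m,\omega)+1$ for $J=J^r$ and $J=J^\ell$. The first inequality is clear. The second holds because the rates are nonincreasing in $j$, so that $r_{j+1}+\dots+r_{m+1}\leq r_j+\dots+r_m$, and likewise for $\ell$.
\end{proof}

From now on all processes use the same marks, so ordered height functions stay ordered. This remains true if some down marks are deleted for the upper process. Let $G^N$ be the free process started from $N\mathbf 1_{n\leq0}$. Then $G^N\leq G^{N+1}\leq W$ on $n\geq1$, and we define
\begin{equation}\label{eq:defG}
G_t(n)=\lim_{N\to\infty}G^N_t(n)\leq W_t(n)\qquad(n\geq1).
\end{equation}
More generally, let $G^{d,s}$ be the limit of the free processes started at time $s$ from $N\mathbf 1_{n<d}$. For $n\geq d$ and $t\geq s$, the variable $G^{d,s}_t(n)$ has the law of $G_{t-s}(n-d+1)$.

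\section{The MADM on the whole line}\label{sec:exact}

\subsection{Markov duality}

The \emph{dual chain} is the mirror image of the free process with $k$ balls, whose positions we list as $\vec n=(n_1\geq\dots\geq n_k)$. In each cluster of equal coordinates, the last $j$ decrease by one at rate $r_j$, and the first $j$ increase by one at rate $\ell_j$. Set
\[
\ff{x}{k}=\prod_{i=0}^{k-1}(1-q^{x-i}),\qquad H(h,\vec n)=\prod_{i=1}^k\big(1-q^{h(n_i)-i+1}\big).
\]

\begin{proposition}\label{prop:duality}
For the free process and the dual chain, $\EE\,H(h_t,\vec n(0))=\EE\,H(h_0,\vec n(t))$. This remains true if, for some site $n$, we delete both the down moves at $n$ and the dual jumps from $n$ to $n+1$.
\end{proposition}

\begin{proof}
Both chains have bounded rates and $H$ is bounded, so it suffices to match the two generators on $H$. We do this for each site and each direction separately. Suppose that $y$ dual balls lie at $n$ and $i$ lie to its right. The cluster at $n$ contributes the factor $\ff{x}{y}$ to $H$, where $x=h(n)-i$, and no other factor is affected below.

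First compare up moves at $n$ with dual jumps from $n$ to $n-1$. Let $M=h(n-1)-h(n)$ and $P(j,m)=\ff{x}{y-j}\ff{x+m-y+j}{j}$. An up move of size $m$ changes the factor to $P(y,m)$, a jump of $j$ dual balls changes it to $P(j,M)$, and $P(0,m)=P(j,0)=\ff{x}{y}$. With $\Pi=\ff{x}{y-j}\ff{x+m-y+j-1}{j-1}$ we have
\[
P(j,m)-P(j-1,m)=\Pi\,q^{x-y+j}(1-q^m),\qquad P(j,m)-P(j,m-1)=\Pi\,q^{x-y+m}(1-q^j).
\]
Hence $r_m\big(P(j,m)-P(j-1,m)\big)=r_j\big(P(j,m)-P(j,m-1)\big)$. Summing over $1\leq j\leq y$ and $1\leq m\leq M$ gives the required identity
\[
\sum_{m=1}^Mr_m\big(P(y,m)-\ff{x}{y}\big)=\sum_{j=1}^yr_j\big(P(j,M)-\ff{x}{y}\big).
\]

For down moves at $n$ and dual jumps from $n$ to $n+1$, take $M=h(n)-h(n+1)$ and $P(j,m)=\ff{x-m}{j}\ff{x-j}{y-j}$. The two differences are now $-\Pi(1-q^m)$ and $-\Pi(1-q^j)$, where $\Pi=q^{x-m-j+1}\ff{x-m}{j-1}\ff{x-j}{y-j}$. The same summation applies with $\ell$ in place of $r$.
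\end{proof}

For $h_0=N\mathbf 1_{n\leq0}$ we have $H(h_0,\vec n)=\ff{N}{k}\mathbf 1_{n_1\leq0}$. Starting all dual balls at $n$, we obtain
\begin{equation}\label{eq:dualstep}
\EE\,\ff{G^N_t(n)}{k}=\ff{N}{k}\;\PP\big(n_1(t)\leq0\big).
\end{equation}

\begin{remark}\label{rem:gap}
Let $X_t$ be a random walk started at $n\geq1$, with left rate $R$ and right rate $L$. By \eqref{eq:dualstep} with $k=1$, we have $\EE\,q^{G_t(n)}=\PP(X_t\geq1)$. This is also the value of the integral in \cite[Proposition 3.11]{BC16} for $k=1$ and $\nu=q$. However, $\EE\,q^{W_t(n)}$ solves the random walk equation with boundary value $0$ at $n=0$, so
\[
\EE\,q^{x_n(t)+n}=\PP\big(X_s\geq1\text{ for all }s\leq t\big).
\]
The two probabilities differ when $L>0$ and $t>0$. For $n=1$, their second derivatives at $t=0$ are $R^2+2RL$ and $R^2+RL$. The proof in \cite{BC16} checks that the integral vanishes at $n=0$ initially, but it does not vanish there at later times.
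\end{remark}

\subsection{Bethe ansatz and moment formulas}

Let $\mathcal C$ be the positively oriented circle $|z|=q^{-1/2}$, and set
\[
\xi(z)=\frac{1-qz}{1-z},\qquad \varepsilon(z)=R\big(\xi(z)^{-1}-1\big)+L\big(\xi(z)-1\big)=(1-q)\Big(L\varphi(z)-\frac Rq\varphi(qz)\Big).
\]

\begin{proposition}\label{prop:moments}
For $n,k\geq1$ we have $\EE\,\ff{G_t(n)}{k}=u_t(n,\dots,n)$, where, for $\vec n\in\Z^k$,
\[
u_t(\vec n)=\oint_{\mathcal C^k}\prod_{i<j}\frac{z_i-z_j}{z_i-qz_j}\prod_{i=1}^k\frac{\xi(z_i)^{n_i}e^{t\varepsilon(z_i)}}{1-qz_i}\,\frac{dz_i}{2\pi\I z_i}.
\]
\end{proposition}

\begin{proof}
We show that $u_t(\vec n)=\PP^{\vec n}(n_1(t)\leq0)$ for ordered $\vec n$. The claim then follows by letting $N\to\infty$ in \eqref{eq:dualstep}.

Take $t=0$. If $n_1\geq1$, the integrand has no pole in $z_1$ outside $\mathcal C$ and is $O(z_1^{-2})$, so $u_0=0$. If $n_1\leq0$, we integrate $z_k,\dots,z_1$ in turn. Each time the only pole inside $\mathcal C$ is at $0$, and we get $u_0=1$.

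Next, the definition of $\varepsilon$ gives, with $e_i$ the unit vectors,
\begin{equation}\label{eq:freeeq}
\partial_tu_t(\vec n)=\sum_{i=1}^k R\big(u_t(\vec n-e_i)-u_t(\vec n)\big)+L\big(u_t(\vec n+e_i)-u_t(\vec n)\big).
\end{equation}
In any two adjacent coordinates, the others being arbitrary, we also have
\begin{equation}\label{eq:boundary}
(1+q)\,u_t(\dots,n-1,n,\dots)=q\,u_t(\dots,n-1,n-1,\dots)+u_t(\dots,n,n,\dots).
\end{equation}
Indeed,
\[
(1+q)\xi(z_{i+1})-q-\xi(z_i)\xi(z_{i+1})=\frac{(q-1)(z_i-qz_{i+1})}{(1-z_i)(1-z_{i+1})},
\]
so the difference of the two sides of \eqref{eq:boundary} has an integrand that is antisymmetric in $z_i,z_{i+1}$.

Let $\vec n$ be ordered, and let $n_i$ be the $j$th coordinate from the end of its cluster. For $0\leq p\leq j$ put $v_p=u_t(\vec n-e_i-\dots-e_{i+p-1})$. Then \eqref{eq:boundary} is the gambler's ruin recursion $q(v_{p+1}-v_p)=v_p-v_{p-1}$ for $0<p<j$. Hence $v_j-v_0=[j]_{q^{-1}}(v_1-v_0)$, that is,
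\[
R(v_1-v_0)=r_j(v_j-v_0).
\]
If instead $n_i$ is $j$th from the start of its cluster, put $v_p=u_t(\vec n+e_i+\dots+e_{i-p+1})$. Now $v_{p+1}-v_p=q(v_p-v_{p-1})$, so $L(v_1-v_0)=\ell_j(v_j-v_0)$. Thus the right side of \eqref{eq:freeeq} is the dual generator applied to $u_t$.

Finally, for a suitable $C$, the map $t\mapsto u_t$ is differentiable in the Banach space with norm $\sup_{\vec n}|u(\vec n)|\,C^{-|n_1|-\dots-|n_k|}$. The dual generator is a bounded operator on this space, so the solution of the backward equation is unique there.
\end{proof}

\subsection{Fredholm determinant formula}

Fix $n\geq1$ and $t\geq 0$. Define
\begin{equation}\label{eq:defE}
\mathcal E(z)=\sum_{i\geq0}\varepsilon(q^iz)=(1-q)\Big(L\varphi(z)-\Big(\frac Rq-L\Big)\sum_{i\geq1}\varphi(q^iz)\Big),\qquad g(z)=\frac{e^{t\mathcal E(z)}}{(1-z)^n(qz;q)_\infty}.
\end{equation}
The function $g$ is holomorphic and nonzero on $\{|z|<1/q\}\setminus\{1\}$. For $l\in\Z$ let
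\begin{equation}\label{eq:ab}
a(l)=\oint_{0}\frac{z^{-l}}{g(z)}\,\frac{dz}{2\pi\I z},\qquad b(l)=-\oint_{1}w^lg(w)\,\frac{dw}{2\pi\I w},
\end{equation}
where the contours are small positively oriented circles around $0$ and $1$. Note that $a(l)=0$ for $l<0$.

\begin{proposition}\label{prop:fredholm}
For $\zeta>0$,
\[
\EE\,\frac1{(-\zeta q^{G_t(n)};q)_\infty}=\det\Big(\delta_{lm}-\frac{\zeta q^l}{1+\zeta q^l}\,K(l,m)\Big)_{l,m\geq0},\qquad K(l,m)=\sum_{j\geq0}b(l-j)\,a(m-j).
\]
\end{proposition}

\begin{proof}
We use three classical identities. The first is the symmetrization formula \cite[III, (1.4)]{Mac95}: the sum of $\prod_{i<j}(z_i-qz_j)/(z_i-z_j)$ over all permutations of $z_1,\dots,z_k$ is $(q;q)_k/(1-q)^k$. The others are the Cauchy determinant and the $q$-binomial theorem,
\[
\det\Big(\frac1{z_i-qz_j}\Big)_{i,j=1}^k=\frac{q^{\binom k2}}{(1-q)^kz_1\cdots z_k}\prod_{i\neq j}\frac{z_i-z_j}{z_i-qz_j},\qquad (-\zeta;q)_x=\sum_{k\geq0}\zeta^kq^{\binom k2}\frac{\ff{x}{k}}{(q;q)_k}.
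\]
Since $\xi(z)^ne^{t\varepsilon(z)}/(1-qz)=g(z)/g(qz)$, they turn Proposition~\ref{prop:moments} into
\begin{equation}\label{eq:cauchy}
\EE\,(-\zeta;q)_{G_t(n)}=\sum_{k\geq0}\frac{\zeta^k}{k!}\oint_{\mathcal C^k}\det\Big(\frac{g(z_i)}{(z_i-qz_j)\,g(qz_j)}\Big)_{i,j=1}^k\prod_{i=1}^k\frac{dz_i}{2\pi\I}.
\end{equation}
This is a Fredholm determinant on $\mathcal C$. Expanding its kernel in powers of $qz'$ gives
\[
\frac{g(z)}{(z-qz')\,g(qz')}=\sum_{m\geq0}\psi_m(z)\,(qz')^m,\qquad \psi_m(z)=g(z)\sum_{j=0}^ma(m-j)\,z^{-j-1}.
\]
On $\mathcal C$ we have $|qz'|=q^{1/2}$, while $\psi_m$ grows subexponentially in $m$. After inserting $q^{m/4}q^{-m/4}$, the sum is therefore a product of two Hilbert--Schmidt operators. Exchanging them shows that \eqref{eq:cauchy} equals
\[
\det\Big(\delta_{lm}+\zeta q^l\oint_{\mathcal C}z^l\psi_m(z)\,\frac{dz}{2\pi\I}\Big)_{l,m\geq0}.
\]
The residue at $0$ is the coefficient of $z^{m-l}$ in $g\cdot(1/g)$, which is $\delta_{lm}$. The residue at $1$ is $-K(l,m)$. Now divide row $l$ by $1+\zeta q^l$, and use $(-\zeta;q)_x/(-\zeta;q)_\infty=1/(-\zeta q^x;q)_\infty$.
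\end{proof}

\section{Asymptotic analysis}\label{sec:asymptotics}

The exponential growth of the integrands in \eqref{eq:ab} is governed by
\[
S_\alpha(z)=\mathcal E(z)-\kappa(\alpha)\log(1-z)+\mu(\alpha)\log z.
\]
For $|z|<1$ we have $\mathcal E(z)=\sum_j(\ell_j-r_j)z^j$, and hence
\[
z\partial_zS_\alpha=\mu(\alpha)+\kappa(\alpha)\varphi(z)-V(z),\qquad (z\partial_z)^2S_\alpha=z\varphi'(z)\big(\kappa(\alpha)-\kappa(z)\big).
\]
Both vanish at $z=\alpha$, and the next derivative there is $2\sigma(\alpha)^3$. Thus
\begin{equation}\label{eq:taylor}
S_\alpha(\alpha e^v)-S_\alpha(\alpha)=\tfrac13\sigma(\alpha)^3v^3+O(|v|^4).
\end{equation}
The following two lemmas are proved in Section~\ref{sec:lemmas}.

\begin{lemma}\label{lem:constants}
On $(0,1)$ we have $\kappa'<0$, $\mu'>0$ and $\mu>0$. Moreover, $\mu(\alpha)\geq V(\beta)-\varphi(\beta)\kappa(\alpha)$ for all $\alpha,\beta\in(0,1)$, with equality exactly when $\alpha=\beta$.
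\end{lemma}

\begin{lemma}\label{lem:contours}
Let $\rho\in(0,1)$.
\begin{enumerate}
\item On the circle $|z|=\rho$, we have $\Real S_\rho(z)\geq S_\rho(\rho)$.
\item If $q(2-\rho)<1$, then on the circle $|1-w|=1-\rho$ we have $\Real S_\rho(w)\leq S_\rho(\rho)$.
\end{enumerate}
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:free}}

We may assume that $t$ is large. We omit the argument $\alpha$ from $\kappa,\mu,\sigma$, and all constants are uniform in $\alpha\in\mathcal I$. Put
\[
\tau=\sigma t^{1/3},\qquad \lambda=\log\frac{2-\alpha}{\alpha},\qquad 2\delta=\log(1/q)-\lambda.
\]
The hypothesis $\alpha>2q/(1+q)$ says exactly that $\delta>0$. For $l\in\Z$ and $x=(\mu t-l)/\tau$, define
\[
A(x)=\tau\alpha^lg(\alpha)\,a(l),\qquad B(x)=\tau\alpha^{-l}g(\alpha)^{-1}\,b(l).
\]

\begin{lemma}\label{lem:airy}
For all such $x$, we have $|A(x)|\leq Ce^{-x}$ and $|B(x)|\leq Ce^{-x+\lambda\tau(x+\log t)_-}$. If $x\geq-\log t$, then
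\[
|A(x)-\Ai(x)|+|B(x)-\Ai(x)|\leq Ce^{-x}/\tau.
\]
\end{lemma}

\begin{proof}
For $a(l)$, use the circle $|z|=\rho$ with $\rho=\alpha e^{-1/\tau}$, and substitute $z=\alpha e^{-v/\tau}$. For $b(l)$, use the circle $|1-w|=1-\rho$ with $\rho=\alpha e^{1/\tau}$, and substitute $w=\alpha e^{v/\tau}$. The second circle encloses neither $0$ nor $1/q$, since $q(2-\rho)<\alpha<1$.

Write $g(z)=\tilde g(z)z^{-\mu t}e^{tS_\alpha(z)}$, where $\tilde g(z)=(1-z)^{\kappa t-n}/(qz;q)_\infty$ is bounded away from $0$ and $\infty$ on both circles. Then $A(x)$ and $B(x)$ have the form
\[
\frac1{2\pi\I}\int_\gamma T(v)e^{-xv}\,dv,\qquad T=\frac{\tilde g(\alpha)}{\tilde g(z)}e^{-t(S_\alpha(z)-S_\alpha(\alpha))}\quad\text{and}\quad T=\frac{\tilde g(w)}{\tilde g(\alpha)}e^{t(S_\alpha(w)-S_\alpha(\alpha))},
\]
respectively. Each curve $\gamma$ passes upwards through $v=1$, and its part in $|v|\leq r$ has length $O(r)$. On the first curve $\Real v=1$. On the second, $1\leq\Real v\leq\min(1+C|v|^2/\tau,\lambda\tau)$. In both cases, therefore,
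\begin{equation}\label{eq:exv}
|e^{-xv}|\leq e^{-x}\,e^{C|v|^2(\log t)/\tau}\,e^{\lambda\tau(x+\log t)_-},
\end{equation}
and on the first curve the last two factors are not needed.

By Lemma~\ref{lem:contours}, on the respective circles,
\begin{align*}
\Real S_\alpha(z)-S_\alpha(\rho)&\geq\big(\kappa(\rho)-\kappa(\alpha)\big)\log\frac{|1-z|}{1-\rho},\\
S_\alpha(\rho)-\Real S_\alpha(w)&\geq\big(\mu(\rho)-\mu(\alpha)\big)\log\frac{|w|}{\rho}.
\end{align*}
In each line, the first factor is at least $c/\tau$ by Lemma~\ref{lem:constants}. The logarithm is comparable to the squared distance to $\rho$, so it is at least $c|v-1|^2/\tau^2$. Also $t|S_\alpha(\rho)-S_\alpha(\alpha)|\leq C$ by \eqref{eq:taylor}. Hence $|T(v)|\leq Ce^{-c|v|^2}$ on all of $\gamma$. Together with \eqref{eq:exv}, this gives the first two bounds.

Now let $x\geq-\log t$. The part of $\gamma$ with $|v|>\tau^{1/4}$ contributes $O(e^{-x-c\sqrt\tau})$. On the remaining arc, \eqref{eq:taylor} gives $T(v)=e^{v^3/3}(1+O(|v|^4/\tau))$, and $|e^{v^3/3}|\leq Ce^{-(\Imag v)^2}$. So replacing $T$ by $e^{v^3/3}$ costs $O(e^{-x}/\tau)$. Extending the arc by two vertical half-lines costs another $O(e^{-x-c\sqrt\tau})$. The result is $\frac1{2\pi\I}\int e^{v^3/3-xv}\,dv=\Ai(x)$.
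\end{proof}

Let $M$ be an integer such that $s=(\mu t-M)/\tau$ satisfies $|s|\leq\frac14\log\log t$, and take $\zeta=q^{-M}$ in Proposition~\ref{prop:fredholm}. We may let $l,m$ range over $\Z$, because $K(l,m)=0$ for $m<0$. With $y=(M-l)/\tau$ and $u=j/\tau$, define
\[
\mathsf A(y,u)=e^{-\delta\tau y_-}A(s+y+u),\qquad \mathsf B(y,u)=\frac{e^{\delta\tau y_-}}{1+q^{\tau y}}\,B(s+y+u).
\]
Extend these to kernels on $\R\times[0,\infty)$ that are constant on the squares $[y,y+1/\tau)\times[u,u+1/\tau)$. The powers of $\alpha$ and the factors $e^{\pm\delta\tau y_-}$ only conjugate the matrix in Proposition~\ref{prop:fredholm}. Hence
\[
\EE\,\frac{1}{(-q^{G_t(n)-M};q)_\infty}=\det(I-\mathsf B\mathsf A^{\mathsf T})_{L^2(\R)}.
\]

Let $\mathsf C(y,u)=\mathbf 1_{y\geq0}\Ai(s+y+u)$, so that $\det(I-\mathsf C\mathsf C^{\mathsf T})=\F(s)$. We have $|\Ai(x)|+|\Ai'(x)|\leq Ce^{-x}$ and $(s+y+u+\log t)_-\leq y_-$. By Lemma~\ref{lem:airy} and the choice of $\delta$, both $\mathsf A$ and $\mathsf B$ differ from $\mathsf C$ by at most
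\[
Ce^{-s-y-u}\big(\tau^{-1}\mathbf 1_{y\geq0}+e^{-\delta\tau|y|}\big).
\]
This function has $L^2$ norm $O(e^{-s}\tau^{-1/2})$, and $\mathsf C$ has $L^2$ norm $O(e^{-s})$. We now use the trace norm bounds $\|XY\|_1\leq\|X\|_2\|Y\|_2$ and \cite[Theorem 3.4]{Sim05}
\[
|\det(I-X)-\det(I-Y)|\leq\|X-Y\|_1\,e^{1+\|X\|_1+\|Y\|_1}.
\]
Since $e^{-2s}\leq\sqrt{\log t}$, they give
\begin{equation}\label{eq:laplace}
\Big|\EE\,\frac{1}{(-q^{G_t(n)-M};q)_\infty}-\F(s)\Big|\leq\tau^{-1/2}e^{C\sqrt{\log t}}\leq Ct^{-1/7}.
\end{equation}

The function $y\mapsto1/(-q^y;q)_\infty$ takes values in $(0,1)$ and lies within $q^{|y|}/(1-q)$ of $\mathbf 1_{y\geq0}$. So, up to exponentially small errors, $\PP(G_t(n)\geq M)$ lies between the expectations in \eqref{eq:laplace} at the levels $M\pm\lceil t^{1/6}\rceil$. As $\F$ is Lipschitz,
\[
\big|\PP\big(G_t(n)\geq\mu t+x\tau\big)-\F(-x)\big|\leq Ct^{-1/7}\qquad\text{for }|x|\leq\tfrac15\log\log t.
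\]
The tails of $\F$ beyond this window have mass $O((\log t)^{-2})$, so monotonicity in $x$ completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

The lower bound $W\geq G$ is \eqref{eq:defG}. For an upper bound we restart the free process on top of $W$. Given $d\geq1$ and $0\leq s\leq t$, call a site $n\geq d$ \emph{good} if
\[
W_t(n)\leq W_s(d)+G^{d,s}_t(n).
\]

\begin{lemma}\label{lem:restart}
If $n$ is good, then so is every larger site. The probability that $n$ is not good is at most $\PP\big(\mathrm{Poisson}(\Lambda(t-s))\geq n\big)$.
\end{lemma}

\begin{proof}
Condition on the marks up to time $s$ and take $N\geq W_s(1)$. Let $Y$ be $W_s(d)$ plus the free process started at time $s$ from $N\mathbf 1_{n<d}$. We claim that the set $\{n\geq0:W(n)>Y(n)\}$ is always an interval $\{0,\dots,\iota\}$.

At time $s$ this holds with $\iota=0$, and $0$ never leaves the set. An update at a site $n\geq1$ involves $n$ and one neighbour. By Lemma~\ref{lem:monotone}, if $W\geq Y+1$ at both sites, or $W\leq Y$ at both, then this remains true after the update. So the set can change only by losing $\iota$ at a down mark at $\iota$, or by gaining $\iota+1$ at an up mark at $\iota+1$. This proves the claim.

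Effective up marks at $\iota+1$ arrive at rate at most $\Lambda$, so at time $t$ the variable $\iota$ is dominated by a Poisson variable of mean $\Lambda(t-s)$. Finally, for $n\geq d$ the integer $Y_t(n)$ equals $W_s(d)+G^{d,s}_t(n)$ once $N$ is large.
\end{proof}

We use the second assertion of the lemma to get a rough estimate, and the first to sharpen it.

\begin{lemma}\label{lem:rough}
Under the hypotheses of Theorem~\ref{thm:main}, $\PP\big(|W_t(\lfloor\kappa t\rfloor)-\mu t|\leq t^{2/5}\big)\to1$.
\end{lemma}

\begin{proof}
The lower bound follows from \eqref{eq:defG} and Theorem~\ref{thm:free}. For the upper bound, let $t_i=t(1+\kappa/(2\Lambda))^{-i}$ and $n_i=\lfloor\kappa t_i\rfloor$. Let $p=O(\log t)$ be the last index with $t_p\geq t^{1/4}$.

For $i<p$, apply Lemma~\ref{lem:restart} on $[t_{i+1},t_i]$ with $d=n_{i+1}$. The Poisson mean is $\kappa t_{i+1}/2$, so by Chebyshev's inequality $n_i$ is good except with probability $O(t^{-1/4})$. Since $|n_i-n_{i+1}+1-\kappa(t_i-t_{i+1})|\leq2$, Theorem~\ref{thm:free} then gives
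\[
W_{t_i}(n_i)\leq W_{t_{i+1}}(n_{i+1})+\mu(t_i-t_{i+1})+t^{3/8},
\]
except with probability $O((\log t)^{-2})$. Summing over $i$, we get $W_t(n_0)\leq W_{t_p}(1)+\mu t+pt^{3/8}$ with probability $1-O(1/\log t)$. By \eqref{eq:crude}, $\EE\,W_{t_p}(1)=O(t^{1/4})$.
\end{proof}

Choose $\beta\in(\alpha,1)$ with $\kappa(\beta)>0$, and set
\[
s=\sqrt t,\qquad d=\lfloor\kappa(\alpha)s\rfloor,\qquad m=\lfloor\kappa(\beta)t\rfloor,\qquad n=\lfloor\kappa(\alpha)t\rfloor.
\]
For large $t$ we have $d<m<n$. Let $\Theta(n,t)=V(\beta)t-\varphi(\beta)n$. We claim that for some $c>0$, with probability tending to $1$,
\begin{align*}
W_t(m)&\leq\Theta(m,t)+2t^{2/5},\\
W_s(d)&\geq\Theta(d,s)+c\sqrt t,\\
G^{d,s}_t(m)&\geq\Theta(m-d,t-s)-2t^{2/5}.
\end{align*}
The first line is Lemma~\ref{lem:rough} at $\beta$. The second is Lemma~\ref{lem:rough} at $\alpha$, combined with the strict inequality in Lemma~\ref{lem:constants}. For the third, write $m-d+1=\kappa(\beta_t)(t-s)$ with $\beta_t\to\beta$, and apply Theorem~\ref{thm:free} and Lemma~\ref{lem:constants} at $\beta_t$.

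Since $\Theta$ is linear and $\sqrt t\gg t^{2/5}$, these three inequalities show that $m$ is good. By Lemma~\ref{lem:restart}, $n$ is then good too. Using Lemma~\ref{lem:rough} once more for $W_s(d)$, we conclude that with probability tending to $1$,
\[
G_t(n)\leq W_t(n)\leq\mu(\alpha)s+t^{1/5}+G^{d,s}_t(n).
\]
Subtract $\mu(\alpha)t$ and divide by $\sigma(\alpha)t^{1/3}$. By Theorem~\ref{thm:free}, both outer terms converge in law to the same limit, with upper tail $\F(-x)$. Since $x_n(t)-\pi(\alpha)t=W_t(n)-\mu(\alpha)t+O(1)$, Theorem~\ref{thm:main} follows. \qed

\subsection{Proof of Theorem~\ref{thm:first}}

The idea is to bound the free process by two independent half-line processes with the same law. Start from $N\mathbf 1_{n\leq0}$. Let $W^N$ be obtained by deleting the down marks at $0$, and $U^N$ by deleting those at $1$. Then $W^N\leq W$ on $n\geq1$.

We first show that $W^N_t(1)$ and $U^N_t(1)$ have the same law. For $N=1$ this is the classical identity between a reflected walk and a running maximum. In general, apply Proposition~\ref{prop:duality} with $k$ dual balls at site $1$, and reflect the dual chain by $n\mapsto1-n$. The dual of $W^N$ has no jumps from $0$ to $1$, so it becomes $U^k$. The dual of $U^N$ has no jumps from $1$ to $2$, so it becomes $W^k$. As in \eqref{eq:dualstep},
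\[
\EE\,\ff{W^N_t(1)}{k}=\ff{N}{k}\,\PP\big(U^k_t(1)=k\big),\qquad \EE\,\ff{U^N_t(1)}{k}=\ff{N}{k}\,\PP\big(W^k_t(1)=k\big).
\]
Since $\ff{x}{k}=0$ for integers $0\leq x<k$, the first identity with $N=k$ says that the two probabilities are equal. So the two expectations agree for all $N$ and $k$, and they determine a law on $\{0,\dots,N\}$.

Now let $h$ be the free process started from $N\mathbf 1_{n\leq-1}$. Let $\tilde U$ have the same initial data, with the down marks at $0$ deleted. Thus $\tilde U$ is a copy of $U^N$ shifted by one site. By monotonicity,
\[
h_t(1)\leq W^N_t(1)\qquad\text{and}\qquad h_t(1)\leq h_t(0)\leq\tilde U_t(0).
\]
The variable $W^N_t(1)$ depends only on the marks at sites $\geq1$, and $\tilde U_t(0)$ only on those at sites $\leq0$. They are therefore independent, and they have the same law. Since $h_t(1)$ has the law of $G^N_t(2)$, letting $N\to\infty$ gives
\[
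\PP\big(G_t(2)\geq M\big)\leq\PP\big(x_1(t)+1\geq M\big)^2\qquad\text{for all }M\text{ and }t.
\]
When $\kappa(\alpha)=0$ we have $\mu(\alpha)=\pi(\alpha)$, and Theorem~\ref{thm:free} applies with $n=2$. \qed

\subsection{Proofs of the lemmas about $S_\alpha$}\label{sec:lemmas}

The coefficients of $V$ are
\[
c_j=j(r_j-\ell_j)=(1-q)\Big(\Big(\frac Rq-L\Big)\frac{j}{q^{-j}-1}-Lj\Big).
\]
The function $y/(e^y-1)$ is strictly decreasing and convex on $(0,\infty)$, and $R/q>L$. Hence $\Delta_j=c_j-c_{j+1}$ is positive and nonincreasing in $j$. Both proofs start from
\begin{equation}\label{eq:V}
(1-z)V(z)=c_1z-\sum_{j\geq1}\Delta_jz^{j+1}.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:constants}]
By \eqref{eq:V}, $\kappa(z)=c_1-\sum_j\Delta_j\big((j+1)z^j-jz^{j+1}\big)$. So
\[
\kappa'(z)=-(1-z)\sum_{j\geq1}j(j+1)\Delta_jz^{j-1}<0.
\]
As $V'=\kappa\varphi'$, we get $\mu'=-\varphi\kappa'>0$, and $\mu(0)=0$. Finally, $\alpha\mapsto\mu(\alpha)+\varphi(\beta)\kappa(\alpha)$ has derivative $\kappa'(\alpha)(\varphi(\beta)-\varphi(\alpha))$. It therefore has a strict minimum at $\alpha=\beta$, where it equals $V(\beta)$.
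\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:contours}]
(1) By symmetry it suffices to consider $z=\rho e^{\I\vartheta}$ with $0<\vartheta<\pi$. Then
\[
\frac{d}{d\vartheta}\Real S_\rho(z)=\Imag V(z)-\kappa(\rho)\Imag\varphi(z)=\frac{\Imag z}{|1-z|^2}\big(Q(\vartheta)-\kappa(\rho)\big),\qquad Q(\vartheta)=\frac{|1-z|^2\Imag V(z)}{\Imag z}.
\]
Multiplying \eqref{eq:V} by $1-\bar z$ gives
\[
Q(\vartheta)=c_1+\rho^2\Delta_1-\sum_{j\geq2}\big(\Delta_{j-1}-\rho^2\Delta_j\big)\rho^{j-1}\,\frac{\sin j\vartheta}{\sin\vartheta}.
\]
The coefficients in the sum are positive, and $\sin j\vartheta\leq j\sin\vartheta$. Hence $Q(\vartheta)\geq Q(0+)=\kappa(\rho)$, and $\Real S_\rho$ is nondecreasing in $\vartheta$.

(2) On this circle $\Real S_\rho(w)$ is a function of $X=\Real w-\rho\geq0$. We check term by term, using \eqref{eq:defE}, that it is concave. The quantity $|1-w|$ is constant, and $\Real\varphi(w)$ is affine in $X$. The term $\mu(\rho)\log|w|=\frac12\mu(\rho)\log(\rho^2+2X)$ is concave. For $0<p\leq q$,
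\[
1+\Real\varphi(pw)=\frac1{2(1-p)}\Big(1+\frac{(1-p)^2-p^2(1-\rho)^2}{|1-pw|^2}\Big).
\]
The numerator is positive because $p(2-\rho)<1$, and $|1-pw|^2$ is positive and affine in $X$. So $\Real\varphi(pw)$ is convex, and it enters $\mathcal E$ with a negative coefficient.

By \eqref{eq:taylor}, $\Real S_\rho(w)-S_\rho(\rho)=O(|w-\rho|^3)=O(X^{3/2})$. Our concave function thus has derivative $0$ at $X=0$, and is maximal there.
\end{proof}

\end{document}
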